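\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ii}{\mathrm i}
\newcommand{\ls}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title[Sharp acceleration of finite element schemes]
{Sharp acceleration of finite element schemes for possibly degenerate parabolic stochastic PDEs}
\author{Claude}
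\date{Autonomous unpublished manuscript}

\begin{abstract}
Richardson extrapolation is studied for Galerkin approximations of linear stochastic parabolic PDEs in $\bR^d$, built from the scaled shifts of one mother element. For data of Sobolev smoothness $m>d/2$, suitable mixtures are shown to converge on the grid with order $m$ if the equation is non-degenerate, and with order $(1-1/r)m$ if it may degenerate. Here $r$ is the Strang--Fix order of the element. Both orders are optimal for every element. Moreover, a single mother element is necessary: for all other periodic finite element spaces the error expansion breaks down at a finite order, even for the heat equation with smooth additive noise.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns spatial Galerkin approximations of the linear stochastic PDE \eqref{spde}, of which the Zakai equation of filtering is an example. If an approximation can be expanded in powers of the mesh size $h$, then a mixture of approximations on a few meshes cancels the leading terms of the error. This is Richardson's extrapolation \cite{Ri}. We ask what order it can reach for data of a given smoothness, and for which finite elements it works.

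For stochastic PDEs such expansions were first obtained by Gy\"ongy and Krylov \cite{GK}, for finite difference schemes and non-degenerate equations. They reach the order $J+1$ for initial values in $H^m$ with $m>J+2+d/2$. Difference schemes for degenerate equations are treated in \cite{GG}, \cite{G} and \cite{H}. For finite elements the closest result is the theorem of Gy\"ongy and Millet \cite{GM}. It gives an expansion with a remainder of order $J+1$ in the discrete $L_2$-norm when
$$
m>2J+2+d/2 .
$$
There the equation is non-degenerate, and the elements come from one symmetric mother element which satisfies a list of compatibility identities. We know of no later improvement of that theorem.

We improve it in three ways. First, the expansion holds as soon as $m>J+d/2$ (Corollary \ref{cor grid}). For $m>d/2$ the extrapolated scheme has order $m$ in the discrete $L_2$-norm and order $m-d/2$ in the supremum norm (Corollary \ref{cor mix}). No symmetry is needed, and the compatibility identities are replaced by the Strang--Fix condition \cite{SF} of some order $r\geq2$. Secondly, the equation may degenerate in an arbitrary way, and then these two orders are multiplied by $1-1/r$. All four orders are optimal for every element (Theorem \ref{thm sharp}). Thirdly, we settle the role of the remaining structural hypothesis of \cite{GM}, that there is only one mother element. It is necessary for expansions of all orders (Theorem \ref{thm barrier}). For example, piecewise linear elements on the line can be accelerated to any order, while continuous piecewise quadratic ones cannot be accelerated beyond order five.

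As in \cite{GK} and \cite{GM}, we consider the scheme on all shifts of the grid at once. We then write it as the compression of an equation on $\bR^d\times\mathbb T^d$ by an isometry which commutes with differentiation in $x$. This allows us to use the integrations by parts from the $L_2$-theory of degenerate equations, see \cite{Ro}, and gives stability in Sobolev norms of every order. It also shows that the normalised scheme is consistent of order $2r-2$, which for splines goes back to Thom\'ee and Wendroff \cite{TW}. Fractional orders are obtained by splitting the data in frequency, as in the deterministic theory \cite{BTW}. Theorem \ref{thm barrier} rests on the fact that noise keeps exciting the upper, or ``optical'', branches of the discrete spectrum; see \cite{CRBH} for these branches. Its proof also uses two ideas from the theory of shift-invariant spaces: the description of extra invariance by cosets \cite{ACHKM}, \cite{ACP}, and the use of trigonometric polynomials to find compactly supported generators \cite{BDR}.

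We end with some notation. We write $D_i=\partial/\partial x_i$, and $(\cdot,\cdot)$ for inner products in $L_2$. The norm of the Sobolev space $H^l$ on $\bR^d$, $l\in\bZ$, is $|\cdot|_l$, with $|\varphi|_l^2=\sum_{|\alpha|\leq l}|D^\alpha\varphi|_0^2$ for $l\geq0$. The same notation is used for the space $H^l(Y)$ of functions with values in a Hilbert space $Y$. We set $\hat\varphi(\xi)=\int e^{-\ii\xi\cdot x}\varphi(x)\,dx$, and $p[h]$ denotes the Fourier multiplier with symbol $p(h\xi)$. Repeated coordinate and noise indices are summed, empty sums are zero, and $h\in(0,1]$. Constants $N$ may change from line to line. In upper bounds they never depend on $h$ or on the data $\phi,f,g$.

\section{Framework and main results}

Let $(W^\rho)_{\rho\geq1}$ be independent Wiener martingales on a complete filtered probability space. We consider on $[0,T]\times\bR^d$ the problem
\begin{equation}\label{spde}
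du_t=(\cL_tu_t+f_t)\,dt+(\cM^\rho_tu_t+g^\rho_t)\,dW^\rho_t,\qquad u_0=\phi,
\end{equation}
where
$$
\cL u=D_i(a^{ij}D_ju)+b^iD_iu+cu,\qquad \cM^\rho u=\sigma^{i\rho}D_iu+\nu^\rho u .
$$
The coefficients are predictable random fields, $a^{ij}=a^{ji}$, $b^i$ and $c$ are real, and $\sigma^i$ and $\nu$ are $l_2$-valued. The initial value is $\mathcal F_0$-measurable, and $f$ and $g$ are predictable.

Fix integers $m\geq1$ and $r\geq2$, and constants $K,\kappa>0$. A parameter $\tau\in\{0,1\}$ distinguishes the non-degenerate case $\tau=0$ from the possibly degenerate case $\tau=1$. We set
$$
\vartheta=1-\tau/r,\qquad
\cK_l^2=E|\phi|_l^2+E\int_0^T\big(|f_t|^2_{l-1+\tau}+|g_t|^2_{l+\tau}\big)\,dt,
$$
$$
[u]_l^2=E\sup_{t\leq T}|u_t|_l^2,\qquad \|u\|_l^2=[u]_l^2+E\int_0^T|u_t|^2_{l+1-\tau}\,dt .
$$

\begin{assumption}\label{as coeff}
The coefficients and their derivatives in $x$ up to order $m+2r\tau$ are continuous in $x$ and bounded by $K$.
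\end{assumption}

\begin{assumption}\label{as data}
$\cK_m<\infty$.
\end{assumption}

\begin{assumption}\label{as par}
For all $(\omega,t,x)$ and $z\in\bR^d$,
$$
\big(a^{ij}-\tfrac12\sigma^{i\rho}\sigma^{j\rho}\big)z^iz^j\geq(1-\tau)\kappa|z|^2 .
$$
\end{assumption}

Solutions are understood in the usual generalised sense. For the next result see \cite{Ro} when $\tau=0$, and \cite[Theorem 2.1]{GGK} when $\tau=1$.

\begin{theorem}\label{thm known}
Let $k\geq1$ and let Assumption \ref{as par} hold. Suppose that the coefficients and their derivatives up to order $k+\tau$ are bounded by $K$, and that $\cK_k<\infty$. Then \eqref{spde} has a unique solution $u$. It is weakly continuous in $H^k$, and $\|u\|_l\leq N\cK_l$ for $l=0,\dots,k$.
\end{theorem}

The mother element is a real function $\psi\in H^1$ with compact support.

\begin{assumption}\label{as riesz}
There is $\delta>0$ such that $I(\xi):=\sum_{k\in\bZ^d}|\hat\psi(\xi+2\pi k)|^2\geq\delta$ for all $\xi$. Equivalently, the integer shifts of $\psi$ form a Riesz sequence in $L_2$.
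\end{assumption}

\begin{assumption}\label{as sf}
$\hat\psi(0)=1$, and $D^\alpha\hat\psi(2\pi k)=0$ for $|\alpha|<r$ and $k\in\bZ^d\setminus\{0\}$.
\end{assumption}

Let $\bG_h=h\bZ^d$ and $\psi^h_x=\psi((\cdot-x)/h)$, and give $\ell_2(\bG_h)$ the norm defined by $|U|_{0,h}^2=h^d\sum_{x\in\bG_h}|U(x)|^2$. The finite element approximation $u^h_t=\sum_{x\in\bG_h}U^h_t(x)\psi^h_x$ is defined by testing \eqref{spde} with the functions $\psi^h_x$. After division by $h^d$ this reads
\begin{equation}\label{scheme}
\cI^hU^h_t=\phi^h+\int_0^t(\cL^h_sU^h_s+f^h_s)\,ds+\int_0^t(\cM^{h\rho}_sU^h_s+g^{h\rho}_s)\,dW^\rho_s .
\end{equation}
Here $\phi^h(x)=\int\phi(x+hz)\psi(z)\,dz$, the terms $f^h$ and $g^h$ are defined likewise, and
\begin{gather*}
\cI^h=\cT(1;\psi,\psi),\qquad \cM^{h\rho}=h^{-1}\cT(\sigma^{i\rho};D_i\psi,\psi)+\cT(\nu^\rho;\psi,\psi),\\
\cL^h=-h^{-2}\cT(a^{ij};D_j\psi,D_i\psi)+h^{-1}\cT(b^i;D_i\psi,\psi)+\cT(c;\psi,\psi),\\
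\cT(\gamma;\chi,\eta)\varphi(x)=\sum_{\lambda\in\bZ^d}\varphi(x+h\lambda)\int_{\bR^d}\gamma(x+hz)\chi(z-\lambda)\eta(z)\,dz .
\end{gather*}
Equation \eqref{scheme} makes sense for all $x\in\bR^d$. We shall see that it has a unique continuous $H^m$-valued solution, again denoted by $U^h$. For $m>d/2$ its restriction to $\bG_h$ is the unique $\ell_2(\bG_h)$-valued solution.

\begin{remark}\label{rem GM}
The elements of \cite{GM}, normalised by $\int\psi=1$, satisfy our assumptions with $r=2$. Indeed, let $\Gamma$ be the lattice used there, $\Gamma^*$ its dual and $v$ the volume of its cell. By Poisson's formula the compatibility identities of \cite{GM} give
$$
\sum_{k\in\Gamma^*}|\hat\psi(2\pi k)|^2=v,\qquad
\sum_{k\in\Gamma^*}|\xi+2\pi k|^2|\hat\psi(\xi+2\pi k)|^2=v|\xi|^2+o(|\xi|^2).
$$
Hence $\hat\psi(2\pi k)=0$ for $k\neq0$, and $v=1$. The term $k=0$ alone contributes $|\xi|^2$ to the second sum, so $\nabla\hat\psi(2\pi k)=0$ for $k\neq0$. A linear change of variables takes $\Gamma$ to $\bZ^d$. Assumption \ref{as riesz} is the invertibility assumption of \cite{GM}.
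\end{remark}

We can now state the main theorem.

\begin{theorem}\label{thm main}
Let Assumptions \ref{as coeff}--\ref{as sf} hold. There are processes $v^{(j)}$, $0\leq j<\vartheta m$, independent of $h$, with $v^{(0)}=u$ and the following property. If $l\in\{0,\dots,m\}$ and $s=\vartheta(m-l)$, then
\begin{equation}\label{main}
\Big[U^h-\sum_{0\leq j<s}h^jv^{(j)}\Big]_l\leq Nh^s\cK_m ,
\end{equation}
and $[v^{(j)}]_l\leq N\cK_m$ for those $j<\vartheta m$ with $j\leq s$. Here $N=N(m,r,d,K,\kappa,T,\psi)$. If $\psi$ is even, then $v^{(j)}=0$ for odd $j$.
\end{theorem}

\begin{corollary}\label{cor grid}
Let $J\geq0$ be an integer. Put $J'=2\lfloor J/2\rfloor$ if $\psi$ is even, and $J'=J$ otherwise. Let Assumptions \ref{as coeff}--\ref{as sf} hold with
\begin{equation}\label{threshold}
m\geq\max\big\{(J+1)/\vartheta,\ J'/\vartheta+\lfloor d/2\rfloor+1\big\}.
\end{equation}
Then $R^h=U^h-\sum_{j=0}^Jh^jv^{(j)}$ satisfies $E\sup_{t\leq T}|R^h_t|^2_{0,h}\leq Nh^{2J+2}\cK_m^2$.
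\end{corollary}

For $\tau=0$, condition \eqref{threshold} holds whenever $m>J+d/2$. Its second part serves only to give point values to the $v^{(j)}$, and extrapolation does not need it. By a \emph{mixture} we mean a finite sum
$$
\bar U^h=\sum_ic_iU^{h/n_i},
$$
where the $n_i$ are distinct positive integers and the $c_i$ are non-zero real numbers, all independent of $h$.

\begin{corollary}\label{cor mix}
Let Assumptions \ref{as coeff}--\ref{as sf} hold with $m>d/2$. Suppose that $\sum_ic_i=1$ and $\sum_ic_in_i^{-j}=0$ for the integers $0<j<\vartheta m$; if $\psi$ is even, this is required for even $j$ only. Then, with $N$ depending also on the mixture,
\begin{align*}
E\sup_{t\leq T}|\bar U^h_t-u_t|^2_{0,h}&\leq Nh^{2\vartheta m}\cK_m^2,\\
E\sup_{t\leq T}\sup_{x\in\bG_h}|\bar U^h_t(x)-u_t(x)|^2&\leq Nh^{2\vartheta(m-d/2)}\cK_m^2 .
\end{align*}
\end{corollary}

Such weights are found by solving a Vandermonde system. No other mixture has a better order.

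\begin{theorem}\label{thm sharp}
Let $\psi$ satisfy Assumptions \ref{as riesz} and \ref{as sf}, with $r$ as large as possible. Let $m>d/2$ and $f=g=0$. For $\tau=0$ take any equation satisfying Assumptions \ref{as coeff} and \ref{as par}. For $\tau=1$ take
\begin{equation}\label{transport}
du_t=\tfrac12\Delta u_t\,dt+\sum_{\rho=1}^dD_\rho u_t\,dW^\rho_t .
\end{equation}
Then for every mixture there is $\varepsilon_0>0$ such that for each small $h$ some non-random Schwartz function $\phi\neq0$ gives, almost surely,
$$
\sup_{t\leq T}|\bar U^h_t-u_t|_{0,h}\geq\varepsilon_0h^{\vartheta m}|\phi|_m,\qquad
\sup_{t\leq T}\sup_{\bG_h}|\bar U^h_t-u_t|\geq\varepsilon_0h^{\vartheta(m-d/2)}|\phi|_m .
$$
\end{theorem}

\begin{remark}
This optimality refers to the smoothness of the data. For $\tau=1$ we do not claim that $m+2r$ derivatives of the coefficients are necessary. If $2r$ divides $m$, the proof of Corollary \ref{cor mix} uses only $m+1$ of them.
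\end{remark}

Finally, consider several real, compactly supported elements $\psi_1,\dots,\psi_M\in H^1$. Assume that their integer shifts form a Riesz basis of a subspace $\mathcal V\subset L_2$, and that
\begin{equation}\label{unity}
\sum_{\alpha=1}^M\sum_{\lambda\in\bZ^d}\zeta_\alpha\psi_\alpha(\cdot-\lambda)=1\quad\text{for some }\zeta\in\bR^M .
\end{equation}
The Galerkin approximation now has the form $u^h_t=\sum_\alpha\sum_{x\in\bG_h}U^h_{\alpha,t}(x)\psi_\alpha((\cdot-x)/h)$. We say that $\mathcal V$ \emph{has a single mother element} if there are a lattice $\Gamma$, containing $\bZ^d$ with index $M$, and a compactly supported $\psi\in H^1$ whose $\Gamma$-shifts form a Riesz basis of $\mathcal V$. In that case a change of basis and a linear change of variables lead back to \eqref{scheme}.

\begin{theorem}\label{thm barrier}
Suppose that $\mathcal V$ does not have a single mother element. Then there are an integer $\ell\geq1$, an index $\alpha$ and a real function $g$ with $\hat g\in C_0^\infty$, such that the approximations of
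\begin{equation}\label{heat}
du_t=\Delta u_t\,dt+g\,dW^1_t,\qquad u_0=0,
\end{equation}
satisfy
\begin{equation}\label{barrier}
\liminf_{h\downarrow0}\,h^{-2(\ell+1)}E\Big|\sum_ic_iU^{h/n_i}_{\alpha,T}(0)-X(h)\Big|^2>0
\end{equation}
for every mixture and every polynomial $X(h)$ with coefficients in $L_2(\Omega)$.
\end{theorem}

Since $|R(0)|\leq h^{-d/2}|R|_{0,h}$, an expansion as in Corollary \ref{cor grid} is then impossible for $J>\ell+d/2$.

\section{Preliminaries}

Assumptions \ref{as coeff}--\ref{as sf} are in force in Sections 3--5. Let $Y=L_2(\mathbb T^d)$, where $\mathbb T^d=\bR^d/\bZ^d$. We regard $Y$-valued functions of $x$ as functions of $(x,y)\in\bR^d\times\mathbb T^d$, and scalar functions of $x$ as constant in $y$. For compactly supported $\chi\in L_2$ consider the Zak transform
$$
Z_\chi(\xi,y)=\sum_{\lambda\in\bZ^d}e^{-\ii\xi\cdot(y-\lambda)}\chi(y-\lambda)=\sum_{k\in\bZ^d}\hat\chi(\xi+2\pi k)e^{2\pi\ii k\cdot y}.
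$$
The first expression shows that $Z_\chi$ is a bounded and smooth $Y$-valued function of $\xi$. For real $\chi$ it also gives
$$
Z_\chi[h]\varphi(x,y)=\sum_\lambda\varphi(x+h(\lambda-y))\chi(y-\lambda),\qquad
Z_\chi[h]^*F(x)=\int_{\bR^d}F(x+hz,z)\chi(z)\,dz .
$$
Consequently
\begin{equation}\label{factor}
\cT(\gamma;\chi,\eta)=Z_\eta[h]^*\,\gamma\,Z_\chi[h],\qquad \phi^h=Z_\psi[h]^*\phi,\qquad \cI^h=I[h].
\end{equation}
Set $\mu=I^{-1/2}\,\overline{\hat\psi}/|\hat\psi|$ where $\hat\psi\neq0$, and $\mu=I^{-1/2}$ elsewhere. Then $\mu$ and $1/\mu$ are bounded, $\mu$ is smooth near $0$, $\mu(0)=1$, and $\mu[h]$ preserves real functions. Define
\begin{gather*}
p=\mu Z_\psi,\qquad p_i=\mu Z_{D_i\psi},\qquad q=\mu\hat\psi=|\hat\psi|I^{-1/2},\\
P=p[h],\qquad P_i=h^{-1}p_i[h],\qquad Q=q[h],\qquad \partial_i=D_i+h^{-1}\partial/\partial y_i .
\end{gather*}

\begin{lemma}\label{lem symbols}
We have $p=q+\tilde p$ and $p_i=\ii\xi_iq+\tilde p_i$, where $\tilde p$ and $\tilde p_i$ have mean zero in $y$. These symbols are bounded and smooth near $0$, and
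\begin{equation}\label{orders}
\|\tilde p(\xi)\|_Y+\|\tilde p_i(\xi)\|_Y=O(|\xi|^r),\qquad q(\xi)=1+O(|\xi|^{2r}).
\end{equation}
For every $l\in\bZ$ the operator $P:H^l\to H^l(Y)$ is an isometry, $P_i=\partial_iP$, and
\begin{equation}\label{Pi}
|P_i\varphi|_l\leq N|\varphi|_{l+1}.
\end{equation}
\end{lemma}

\begin{proof}
For $k\neq0$ the $k$-th Fourier coefficients of $Z_\psi$ and $Z_{D_i\psi}$ vanish at $\xi=0$ with their derivatives of order less than $r$. This gives the first relation in \eqref{orders}. The second relation and the isometry follow from $q^2+\|\tilde p\|^2_Y=\|p\|_Y^2=1$ and $q\geq0$. Finally, $p_i=(\ii\xi_i+\partial/\partial y_i)p$ and $\|p_i(\xi)\|_Y\leq N\min(1,|\xi|)$.
\end{proof}

Put $U^h=\mu[h]w^h$ in \eqref{scheme} and apply $\mu[h]^*$. By \eqref{factor} we obtain the equivalent equation
\begin{equation}\label{w}
dw^h=(L^hw^h+Qf)\,dt+(M^{h\rho}w^h+Qg^\rho)\,dW^\rho,\qquad w^h_0=Q\phi,
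\end{equation}
where
\begin{equation}\label{LM}
L^h=-P_i^*a^{ij}P_j+P^*b^iP_i+P^*cP,\qquad M^{h\rho}=P^*\sigma^{i\rho}P_i+P^*\nu^\rho P .
\end{equation}
For fixed $h$ these operators are bounded on $H^m$. Also $Q$ maps $H^{m-1}$ into $H^m$, because $|\xi|q(\xi)$ is bounded. Thus \eqref{w} is an It\^o equation with Lipschitz coefficients in $H^m$, and it has a unique solution.

Sobolev's inequality on the unit cube, scaled and summed over the cells of the grid, gives
\begin{equation}\label{trace}
|\varphi|_{0,h}+h^{d/2}\sup_{\bR^d}|\varphi|\leq N\big(|\varphi|_0+h^l|\varphi|_l\big)\qquad\text{for integers }l>d/2 .
\end{equation}
So for $m>d/2$ we may restrict \eqref{scheme} to $\bG_h$. The solution of the restricted equation is unique, since $\cI^h\geq\delta$ on $\ell_2(\bG_h)$. This proves the claims made after \eqref{scheme}.

We shall integrate by parts in two ways. Let $\gamma$ and $\gamma^{ij}$ be bounded functions of $x$ with bounded first derivatives. Note that $\partial_i\gamma=D_i\gamma$. If $V,\partial_iV\in H^0(Y)$, then
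\begin{equation}\label{ibp1}
2(\gamma\,\partial_iV,V)=-((D_i\gamma)V,V).
\end{equation}
If $V$ and all $\partial_jV$ belong to $H^1(Y)$, then
\begin{equation}\label{ibp2}
|(\gamma^{ij}\partial_iD_kV,\partial_jV)|\leq N(d)\sup|D\gamma|\Big(|V|_1^2+\sum_j|\partial_jV|_0^2\Big).
\end{equation}
By mollification it suffices to check these for smooth $V$, and then \eqref{ibp1} is clear. If $(\gamma^{ij})$ is symmetric, the inner product in \eqref{ibp2} equals $-\frac12((D_k\gamma^{ij})\partial_iV,\partial_jV)$. If it is antisymmetric, then $\gamma^{ij}\partial_i\partial_jV=0$, and the inner product equals $-((D_i\gamma^{ij})D_kV,\partial_jV)$.

Let $\Lambda=(1+P_i^*P_i)^{1/2}$ and $|F|_{l,*}=|\Lambda^{\tau-1}F|_l$. The symbol of $\Lambda^2$ is at least $1+|\xi|^2q^2(h\xi)$, and $q\leq 1$. Hence
\begin{equation}\label{Qf}
|QF|_{l,*}\leq N|F|_{l-1+\tau}.
\end{equation}

\begin{theorem}\label{thm stab}
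Let $0\leq l\leq m$, and let $z$ solve in $H^l$ the equation
$$
dz=(L^hz+F)\,dt+(M^{h\rho}z+G^\rho)\,dW^\rho
$$
with predictable $F$ and $G$. Then
$$
[z]_l^2\leq NE|z_0|_l^2+NE\int_0^T\big(|F_t|^2_{l,*}+|G_t|^2_{l+\tau}\big)\,dt .
$$
In particular, $[U^h]_l\leq N\cK_l$.
\end{theorem}

\begin{proof}
Let $V=Pz$ and $V_i=P_iz=\partial_iV$. By Lemma \ref{lem symbols},
\begin{equation}\label{V}
|V|_l+|V_i|_{l-1}\leq N|z|_l .
\end{equation}
We have $M^hz+G=P^*(\sigma^iV_i+\nu V+PG)$, and $P^*$ is a contraction which commutes with $D^\alpha$. So the drift of $|z|_l^2$ is at most $2(F,z)_l+\sum_{|\alpha|\leq l}\mathcal Q_\alpha$, where $(\cdot,\cdot)_l$ is the inner product of $H^l$ and
$$
\mathcal Q_\alpha=-2(D^\alpha(a^{ij}V_j),D^\alpha V_i)+2(D^\alpha(b^iV_i+cV),D^\alpha V)+|D^\alpha(\sigma^iV_i+\nu V+PG)|_0^2 .
$$
We expand by Leibniz' rule and use \eqref{V} for the terms which contain no factor $D^\alpha V_i$. Assumption \ref{as par} then yields
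$$
\mathcal Q_\alpha\leq-2(1-\tau)\kappa\sum_i|D^\alpha V_i|_0^2+2(D^\alpha V_i,X^i)+N(|z|_l^2+|G|_l^2),
$$
where, with brackets denoting commutators,
$$
X^i=-[D^\alpha,a^{ij}]V_j+b^iD^\alpha V+\sigma^{i\rho}\big([D^\alpha,\sigma^{j\rho}]V_j+D^\alpha(\nu^\rho V)+PD^\alpha G^\rho\big).
$$

Let $\tau=0$. Then $|X^i|_0\leq N(|z|_l+|G|_l)$. Moreover $(F,z)_l\leq|F|_{l,*}|\Lambda z|_l$, and $|\Lambda z|_l^2=|z|_l^2+\sum_i|V_i|_l^2$. By Young's inequality the norms $|V_i|_l$ are absorbed by the negative term.

Let $\tau=1$. Then $X^i$ is a finite sum of terms of three kinds, in which $\gamma^i$ and $\gamma^{ij}$ are bounded together with their first derivatives.
\begin{enumerate}
\item[(a)] Terms $\gamma^iD^\alpha V$. To these we apply \eqref{ibp1}.
\item[(b)] Terms $\gamma^{ij}D^\beta V_j$ with $D^\alpha=D_kD^\beta$. To these we apply \eqref{ibp2} with $D^\beta V$ in place of $V$.
\item[(c)] Terms containing $D^\beta V_j$ with $|\beta|\leq|\alpha|-2$, or $D^\beta V$ with $|\beta|\leq|\alpha|-1$, or $G$. Their norms in $H^1(Y)$ are at most $N(|z|_l+|G|_{l+1})$, while $|D^\alpha V_i|_{-1}\leq N|z|_l$ by \eqref{Pi}.
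\end{enumerate}
Hence $|(D^\alpha V_i,X^i)|\leq N(|z|_l^2+|G|_{l+1}^2)$.

In both cases the drift is at most $N(|z|_l^2+|F|_{l,*}^2+|G|_{l+\tau}^2)$. Furthermore, \eqref{ibp1} and \eqref{V} give
$$
\sum_\rho(z,M^{h\rho}z+G^\rho)_l^2\leq N|z|_l^2\big(|z|_l^2+|G|_l^2\big).
$$
Stopping, the Davis inequality and Gronwall's lemma now give the first estimate. The second follows from it by \eqref{w} and \eqref{Qf}.
\end{proof}

\section{Coefficients of the expansion}

A bounded symbol which is smooth near $0$ differs from its Taylor polynomial of degree $s-1$ by at most $N|\xi|^s$ on all of $\bR^d$. Let $A$ be one of $P$, $Q$, $\mu[h]$ and put $e=0$, or let $A=P_i$ and put $e=1$. Since $p_i(0)=0$, in each case there are differential operators $A^{(n)}$ of order $n+e$, with coefficients independent of $x$ and $h$, such that
\begin{equation}\label{taylor}
|A^{\geq s}\varphi|_k\leq Nh^s|\varphi|_{k+s+e},\qquad\text{where}\quad A^{\geq s}:=A-\sum_{n<s}h^nA^{(n)},
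\end{equation}
for all integers $k$ and $s\geq0$. The same holds for the adjoints.

For a product $A^*\gamma B$ occurring in \eqref{LM} we take $\sum_{j=0}^nA^{(n-j)*}\gamma B^{(j)}$ as its $n$-th coefficient. This defines differential operators $L^{(n)}$ and $M^{(n)}$. The remainders $L^{\geq s}$ and $M^{\geq s}$ are defined as in \eqref{taylor}.

\begin{lemma}\label{lem cons}
If $k,s\geq0$ are integers with $k+s\leq m+2r\tau$, then
\begin{align*}
|L^{(s)}\varphi|_{k-1}+|M^{(s)}\varphi|_k&\leq N|\varphi|_{k+s+1},\\
|L^{\geq s}\varphi|_{k-1}+|M^{\geq s}\varphi|_k&\leq Nh^s|\varphi|_{k+s+1}.
\end{align*}
Moreover $L^{(0)}=\cL$, $M^{(0)}=\cM$, and $L^{(n)}=M^{(n)}=0$ for $0<n<2r-2$. If $\psi$ is even, then $L^{(n)}$, $M^{(n)}$, $Q^{(n)}$ and $\mu^{(n)}$ vanish for odd $n$.
\end{lemma}

\begin{proof}
Multiplication by a coefficient $\gamma$ is bounded on $H^j(Y)$ for $0\leq j\leq k+s$. The first estimate follows by counting derivatives. The second follows from \eqref{taylor} and the identity
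$$
(A^*\gamma B)^{\geq s}=A^*\gamma B^{\geq s}+\sum_{n<s}h^n(A^{\geq s-n})^*\gamma B^{(n)} .
$$
The coefficients of the equation do not depend on $y$, so Lemma \ref{lem symbols} gives
$$
L^h=Q\cL Q+\tilde L^h,\qquad M^h=Q\cM Q+\tilde M^h .
$$
Here $\tilde L^h$ and $\tilde M^h$ are given by \eqref{LM} with $\tilde p[h]$ and $h^{-1}\tilde p_i[h]$ in place of $P$ and $P_i$. By \eqref{orders} the expansions of these factors contain no power of $h$ below $h^{r-1}$, and the expansion of $Q-1$ contains none below $h^{2r}$. This identifies the coefficients with $n<2r-2$.

If $\psi$ is even, then $\mu$ and $q$ are even, $p(-\xi,y)=p(\xi,-y)$ and $p_i(-\xi,y)=-p_i(\xi,-y)$. Thus $P^{(n)}\varphi$ and $P_i^{(n)}\varphi$ have the parity of $n$ as functions of $y$. Since even and odd functions are orthogonal in $Y$, the last assertion follows.
\end{proof}

Comparing powers of $h$ in \eqref{w} leads to the triangular system
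\begin{equation}\label{system}
\begin{split}
dw^{(j)}={}&\Big(\sum_{n=0}^jL^{(n)}w^{(j-n)}+Q^{(j)}f\Big)dt
+\Big(\sum_{n=0}^jM^{(n)\rho}w^{(j-n)}+Q^{(j)}g^\rho\Big)dW^\rho,\\
w^{(j)}_0={}&Q^{(j)}\phi .
\end{split}
\end{equation}
We define
$$
v^{(j)}=\sum_{n=0}^j\mu^{(n)}w^{(j-n)},
$$
so that $v^{(0)}=w^{(0)}=u$. The number of derivatives lost in $w^{(j)}$ will be
$$
\ls{j}=j+2\tau\Big\lfloor\frac j{2r-2}\Big\rfloor\leq\frac j\vartheta .
$$
Clearly $\ls{j-n}+n\leq\ls{j}$ for $0\leq n\leq j$, and
\begin{equation}\label{loss}
\ls{j-n}+n+2\tau\leq\ls{j}\qquad\text{if }2r-2\leq n\leq j .
\end{equation}

\begin{theorem}\label{thm system}
Let $\bar m\geq m$ be an integer with $\bar m+\tau\leq m+2r\tau$, and let $\cK_{\bar m}<\infty$. Then \eqref{system} determines $w^{(j)}$ uniquely for all $j$ with $\ls{j}<\bar m$, and
\begin{equation}\label{wj}
\|w^{(j)}\|_l+[v^{(j)}]_l\leq N\cK_{l+\ls{j}}\qquad\text{for }0\leq l\leq\bar m-\ls{j} .
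\end{equation}
If $\psi$ is even, then $w^{(j)}=v^{(j)}=0$ for odd $j$.
\end{theorem}

\begin{proof}
We use induction on $j$. The equation for $w^{(j)}$ has the form \eqref{spde}. Its data are $Q^{(j)}\phi$, $Q^{(j)}f$, $Q^{(j)}g$ and the terms with $2r-2\leq n\leq j$. The operator $Q^{(j)}$ has order $j\leq\ls{j}$. For the other terms Lemma \ref{lem cons} with $k=l+\tau$, the induction hypothesis and \eqref{loss} give
$$
E\int_0^T\big(|L^{(n)}w^{(j-n)}|^2_{l-1+\tau}+|M^{(n)}w^{(j-n)}|^2_{l+\tau}\big)dt
\leq N\|w^{(j-n)}\|^2_{l+n+2\tau}\leq N\cK^2_{l+\ls{j}}.
$$
Theorem \ref{thm known} with $k=\bar m-\ls{j}$ gives $w^{(j)}$ and its estimate. The estimate for $v^{(j)}$ follows since $\ls{j-n}+n\leq\ls{j}$. If $\psi$ is even and $j$ is odd, then $n$ or $j-n$ is odd for every $n$. So by induction the data in the equation for $w^{(j)}$ vanish, and $w^{(j)}=v^{(j)}=0$.
\end{proof}

\section{Proof of Theorems \ref{thm main} and \ref{thm sharp}}

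We begin with the orders for which the count of derivatives is exact.

\begin{lemma}\label{lem exact}
Let $0\leq l\leq m$, and let $s\geq1$ be an integer, divisible by $2r-2$ if $\tau=1$. Suppose that $\bar m=l+s/\vartheta$ satisfies the conditions of Theorem \ref{thm system}. Then
$$
\Big[U^h-\sum_{j<s}h^jv^{(j)}\Big]_l\leq Nh^s\cK_{\bar m}.
$$
\end{lemma}

\begin{proof}
For such $s$ we have $\ls{j}+s-j+2\tau\leq\ls{s}=s/\vartheta$ whenever $j<s$. Thus \eqref{wj} gives
\begin{equation}\label{budget}
\|w^{(j)}\|_{l+s-j+2\tau}\leq N\cK_{\bar m},\qquad j<s .
\end{equation}
By \eqref{system} the process $\bar w=\sum_{j<s}h^jw^{(j)}$ satisfies
$$
d\bar w=(L^h\bar w+Qf-F)\,dt+(M^{h\rho}\bar w+Qg^\rho-G^\rho)\,dW^\rho,\qquad \bar w_0=Q\phi-Q^{\geq s}\phi,
$$
with
$$
F=\sum_{j<s}h^jL^{\geq s-j}w^{(j)}+Q^{\geq s}f,\qquad G=\sum_{j<s}h^jM^{\geq s-j}w^{(j)}+Q^{\geq s}g .
$$
By \eqref{taylor}, Lemma \ref{lem cons} with $k=l+\tau$, and \eqref{budget},
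\begin{equation}\label{residual}
E|Q^{\geq s}\phi|_l^2+E\int_0^T\big(|F|^2_{l-1+\tau}+|G|^2_{l+\tau}\big)dt\leq Nh^{2s}\cK^2_{\bar m}.
\end{equation}
We claim that
\begin{equation}\label{claim}
[w^h-\bar w]_l\leq Nh^s\cK_{\bar m}.
\end{equation}
For $\tau=1$ this follows from \eqref{residual} and Theorem \ref{thm stab}.

For $\tau=0$ the norm $|F|_{l-1}$ controls $|F|_{l,*}$ only at low frequencies. Choose $\varepsilon_1>0$ such that $q(\xi)\geq1/2$ for $|\xi|\leq\varepsilon_1$, and let $S$ be the Fourier projection onto $\{|h\xi|\leq\varepsilon_1\}$. The lower bound for the symbol of $\Lambda$ gives the first of the estimates
\begin{equation}\label{S}
|S\varphi|_{l,*}\leq N|\varphi|_{l-1},\qquad |(1-S)\varphi|_n\leq Nh^k|\varphi|_{n+k}\quad(n\in\bZ,\ k\geq0),
\end{equation}
and the second is clear. Since $\Lambda^{-1}P_i^*$ is a contraction, \eqref{Pi} gives
$$
|L^h\varphi|_{n,*}+|M^h\varphi|_n\leq N|\varphi|_{n+1},\qquad 0\leq n\leq m .
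$$
We write $[L^h,S]=(1-S)L^h-L^h(1-S)$, and likewise for $M^h$. As $S$ commutes with $\Lambda$ and $l+s=m$ in this case, we obtain
\begin{equation}\label{comm}
|[L^h,S]\varphi|_{l,*}+|[M^h,S]\varphi|_l\leq Nh^k|\varphi|_{l+k+1},\qquad0\leq k\leq s .
\end{equation}
Now $z=w^h-S\bar w$ solves the equation of Theorem \ref{thm stab}. Its initial value is $SQ^{\geq s}\phi+Q(1-S)\phi$, and its free terms are
$$
SF+Q(1-S)f+[L^h,S]\bar w,\qquad SG+Q(1-S)g+[M^h,S]\bar w .
$$
We apply \eqref{comm} to $w^{(j)}$ with $k=s-j$, and use \eqref{Qf}, \eqref{budget}, \eqref{residual} and \eqref{S}. This gives $[z]_l\leq Nh^s\cK_{\bar m}$. The same bound holds for $[(1-S)\bar w]_l$, by \eqref{budget} and \eqref{S}. So \eqref{claim} is proved.

Finally,
$$
U^h-\sum_{j<s}h^jv^{(j)}=\mu[h](w^h-\bar w)+\sum_{j<s}h^j\mu[h]^{\geq s-j}w^{(j)},
$$
and the lemma follows from \eqref{claim}, \eqref{taylor} and \eqref{budget}.
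\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Since $\ls{j}\leq j/\vartheta$, the assertions about the $v^{(j)}$ follow from Theorem \ref{thm system} with $\bar m=m$. For $l=m$, estimate \eqref{main} is contained in Theorem \ref{thm stab}. For $l<m$ and $\tau=0$ it is Lemma \ref{lem exact}.

Let $l<m$ and $\tau=1$. Let $s_1$ be the least multiple of $2r-2$ with $s_1\geq s$, and put $\bar m=l+s_1/\vartheta$. Then $m\leq\bar m<m+2r$. Split each of $\phi,f,g$ into its part with frequencies $|\xi|\leq h^{-\vartheta}$ and the rest. We mark the corresponding quantities by one and two primes. Then
$$
\cK'_k\leq Nh^{-\vartheta(k-m)^+}\cK_m\quad(0\leq k\leq\bar m),\qquad
\cK''_k\leq Nh^{\vartheta(m-k)}\cK_m\quad(0\leq k\leq m).
$$
By linearity it suffices to estimate the left side of \eqref{main} for each part. For the first part, Lemma \ref{lem exact} with $s_1$ and \eqref{wj} give the bound
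$$
N\sum_{s\leq j\leq s_1}h^j\cK'_{l+\ls{j}}\leq Nh^s\cK_m,
$$
because $\vartheta(l+\ls{j}-m)^+\leq j-s$ for $j\geq s$. For the second part, Theorem \ref{thm stab} and \eqref{wj} give the bound
$$
N\cK''_l+N\sum_{j<s}h^j\cK''_{l+\ls{j}}\leq Nh^s\cK_m,
$$
because $\vartheta(m-l-\ls{j})\geq s-j$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor grid} and \ref{cor mix}]
Let $l_0=\lfloor d/2\rfloor+1$, $l\in\{0,l_0\}$ and $s=\vartheta(m-l)$. By \eqref{threshold} we have $J'\leq s$. So $R^h$ differs from the remainder in \eqref{main} only by terms $\pm h^jv^{(j)}$ with $J<j<s$ or $j=s$. Hence $[R^h]_l\leq Nh^{\min(s,J+1)}\cK_m$. Since $l+s\geq\vartheta m\geq J+1$, Corollary \ref{cor grid} follows from \eqref{trace}.

For the mixture in Corollary \ref{cor mix}, estimate \eqref{main} with $l=0$ gives $[\bar U^h-u]_0\leq Nh^{\vartheta m}\cK_m$. Theorems \ref{thm known} and \ref{thm stab} give $[\bar U^h-u]_m\leq N\cK_m$. We apply \eqref{trace} with $l=m$, once as it stands and once with $h^\vartheta$ in place of $h$.
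\end{proof}

\begin{remark}
If $\psi$ is continuous, then $u^h(x)=\sum_\lambda\psi(\lambda)U^h(x-h\lambda)$ on $\bG_h$, and $\sum_\lambda\psi(\lambda)=1$ by Assumption \ref{as sf}. In passing from $w^h$ to $U^h$ we may replace $\mu$ by $\mu\sum_\lambda\psi(\lambda)e^{-\ii\lambda\cdot\xi}$. Thus both corollaries also hold for the nodal values of $u^h$, without the interpolation property of $\psi$ assumed in \cite{GM}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm sharp}]
Let $\tau=0$. Only finitely many of the functions $\psi(n_i\cdot-\lambda)$, $\lambda\in\bZ^d$, are non-zero in the unit ball. Evaluation at $0$ is not a linear combination of the functionals they define. So there is $\phi_0\in C_0^\infty$, supported in the open unit ball and orthogonal to all of them, with $\phi_0(0)=1$. For $\phi=\phi_0(\cdot/h)$ we have $\bar U^h=0$ on $\bG_h$. At $t=0$ the error has discrete norm $h^{d/2}$ and supremum $1$ on $\bG_h$, whereas $|\phi|_m\leq Nh^{d/2-m}$.

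Let $\tau=1$. The solution of \eqref{transport} is $u_t=\phi(\cdot+W_t)$, where $W=(W^1,\dots,W^d)$. The numbers $\varrho_k(\xi)=|\hat\psi(\xi+2\pi k)|^2/I(\xi)$ sum to one. By \eqref{LM}, $h^2L^h$ and $hM^{h\rho}$ are the multipliers obtained by evaluating at $h\xi$ the functions
$$
-\tfrac12\sum_k|\xi+2\pi k|^2\varrho_k(\xi)\qquad\text{and}\qquad\ii\sum_k(\xi_\rho+2\pi k_\rho)\varrho_k(\xi).
$$
Solving the scalar It\^o equation for each frequency, we get
$$
|\hat U^h_T(\xi)|\leq\delta^{-1/2}|\hat\phi(\xi)|\exp\big(-\tfrac12Th^{-2}\Sigma(h\xi)\big),
$$
where
$$
\Sigma=\sum_k|2\pi k|^2\varrho_k-\Big|\sum_k2\pi k\varrho_k\Big|^2=2\pi^2\sum_{k,k'}|k-k'|^2\varrho_k\varrho_{k'} .
$$
Since $r$ is maximal, there are $k\neq0$ and a closed ball $B$ on which the Taylor term of degree $r$ of $\hat\psi$ at $2\pi k$ has no zero. As $\Sigma\geq\varrho_0\varrho_k$, there is $\varepsilon_2>0$ such that $\Sigma(\epsilon\eta)\geq\varepsilon_2\epsilon^{2r}$ for $\eta\in B\cup(-B)$ and all small $\epsilon>0$.

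Take $\phi_0\neq0$ such that $\hat\phi_0$ is smooth, even, non-negative and supported in $B\cup(-B)$. Put $\phi(x)=\phi_0(Rh^{-\vartheta}x)$. On the support of $\hat\phi$ we have, for small $h$,
$$
(h/n_i)^{-2}\Sigma(h\xi/n_i)\geq\varepsilon_2n_i^{2-2r}R^{2r}.
$$
So we can fix $R$ such that, for small $h$, the Fourier transform of $\bar U^h_T$ is at most $\hat\phi/2$ in modulus. On the other hand $|\hat u_T|=\hat\phi$. These transforms are supported in $(-\pi/h,\pi/h)^d$ for small $h$, and therefore
$$
|\bar U^h_T-u_T|_{0,h}=|\bar U^h_T-u_T|_0\geq\tfrac12|\phi|_0\geq\varepsilon_0h^{\vartheta m}|\phi|_m .
$$
Also $\sup|\bar U^h_T|\leq\phi_0(0)/2$. At the point of $\bG_h$ nearest to $-W_T$ we have $u_T\geq\phi_0(0)-Nh^{1-\vartheta}$. Since $\phi_0(0)>0$ and $|\phi|_m\leq Nh^{-\vartheta(m-d/2)}$, the second bound follows.
\end{proof}

\section{Proof of Theorem \ref{thm barrier}}

Let $\hat\Psi=(\hat\psi_1,\dots,\hat\psi_M)$, a row vector. The symbols of the mass and stiffness matrices are
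$$
G(\xi)=\sum_k(\hat\Psi^*\hat\Psi)(\xi+2\pi k),\qquad
S(\xi)=\sum_k|\xi+2\pi k|^2(\hat\Psi^*\hat\Psi)(\xi+2\pi k).
$$
Their entries are trigonometric polynomials, and $G$ is positive definite everywhere by the Riesz property. So
$$
A=G^{-1}S\qquad\text{and}\qquad\beta=G^{-1}\hat\Psi^*
$$
are real-analytic on $\bR^d$. The matrix $A$ is $2\pi\bZ^d$-periodic. It is self-adjoint and non-negative for the inner product $(z,z')_\xi=z'^*G(\xi)z$.

By \eqref{unity}, $\hat\Psi(2\pi k)\zeta$ equals $1$ for $k=0$ and $0$ otherwise. Hence $\beta(0)=\zeta$ and $S(0)\zeta=0$. If $S(0)z=0$, then $z-(\hat\Psi(0)z)\zeta$ is annihilated by every $\hat\Psi(2\pi k)$, and so it is zero. Thus $0$ is a simple eigenvalue of $A(0)$.

Near $\xi=0$ the lowest eigenvalue $\lambda_1(\xi)$ of $A(\xi)$ is therefore simple and analytic, with an analytic spectral projection $\Pi(\xi)$. It is $O(|\xi|^2)$, being non-negative, and the other eigenvalues stay away from zero. Put $\beta^\perp=(1-\Pi)\beta$, so that $\beta^\perp(0)=0$. The theorem follows from the next two lemmas.

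\begin{lemma}\label{lem fast}
Suppose that $\beta^\perp$ does not vanish identically near $0$. Let $\beta^{(\ell)}$ be its first non-zero homogeneous Taylor term, of degree $\ell$, and let its component $\beta^{(\ell)}_\alpha$ be non-zero. Then \eqref{barrier} holds with these $\ell$ and $\alpha$ for a suitable $g$.
\end{lemma}

\begin{proof}
Choose a real $g$ with $\hat g\in C_0^\infty$ such that $\eta=(2\pi)^{-d}\int\beta^{(\ell)}\hat g\,d\xi$ has $\eta_\alpha\neq0$. From $\Pi\beta^\perp=0$ we get $\Pi(0)\eta=0$. For small $h$, the discrete Fourier transform of the scheme for \eqref{heat} gives
$$
U^h_T(0)=\int_0^Tk^h(T-t)\,dW^1_t,\qquad
k^h(t)=(2\pi)^{-d}\int e^{-th^{-2}A(h\xi)}\beta(h\xi)\hat g(\xi)\,d\xi .
$$
Write $k^h=k^h_1+k^h_2$ according to $\beta=\Pi\beta+\beta^\perp$. As $h^{-2}\lambda_1(h\xi)$ is smooth up to $h=0$, the function $k_1^h$ has a Taylor expansion in $h$ of every order in $L_2(0,T)$. The function $h^{-\ell}k_2^h(h^2t)$ tends to $e^{-tA(0)}\eta$ and decays exponentially in $t$, uniformly in small $h$. So it converges in $L_2(0,\infty)$.

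Hence the $\alpha$-th component of $\sum_ic_ik_2^{h/n_i}(t)$ equals $h^\ell\Theta(t/h^2)+o(h^{\ell+1})$ in $L_2(0,T)$, where
$$
\Theta(t)=\sum_ic_in_i^{-\ell}\big(e^{-tn_i^2A(0)}\eta\big)_\alpha .
$$
The function $(e^{-tA(0)}\eta)_\alpha$ is a non-zero sum of decaying exponentials. Its slowest term, taken with the smallest $n_i$, cannot cancel in $\Theta$. Thus $\Theta$ is a non-zero element of $L_2(0,\infty)$.

Project the coefficients of $X(h)$ orthogonally onto the space of Wiener integrals against $W^1$ over $[0,T]$. This does not increase the expectation in \eqref{barrier}. By the It\^o isometry that expectation is then the squared $L_2(0,T)$-norm of
$$
h^\ell\Theta(\cdot/h^2)+\sum_{j=0}^{\ell+1}h^jy_j+o(h^{\ell+1}),
$$
with $y_j\in L_2(0,T)$ independent of $h$. The first term has norm $O(h^{\ell+1})$. So if $y_j\neq0$ for some $j\leq\ell$, the limit in \eqref{barrier} is infinite. Otherwise we use that $h^{-1}\Theta(\cdot/h^2)$ tends weakly to zero while its norm tends to $\|\Theta\|_{L_2(0,\infty)}$. The lower limit is then at least $\|\Theta\|^2_{L_2(0,\infty)}+\|y_{\ell+1}\|^2_{L_2(0,T)}>0$.
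\end{proof}

\begin{lemma}\label{lem rigid}
If $\beta^\perp=0$ near $0$, then $\mathcal V$ has a single mother element.
\end{lemma}

\begin{proof}
We first find the lattice. Near $0$ the exterior product $A\beta\wedge\beta$ vanishes, so by analyticity it vanishes on $\bR^d$. Put $\beta_k(\xi)=\beta(\xi+2\pi k)$ for $k\in\bZ^d$. Since $A$ is periodic, each $\beta_k(\xi)$ is zero or an eigenvector of $A(\xi)$.

For small $\xi$ the vector $\beta_0(\xi)$ spans an eigenspace. So $\beta_k(\xi)$ is parallel or orthogonal to it, that is,
$$
(\beta_k,\beta_0)_\xi\ \beta_k\wedge\beta_0=0\qquad\text{near }\xi=0 .
$$
By analyticity one of the two factors vanishes on all of $\bR^d$. Let $H=\{k:\beta_k\wedge\beta_0\equiv0\}$. Shifting $\xi$, we see that $\beta_k\wedge\beta_{k'}\equiv0$ if and only if $k-k'\in H$, and that $(\beta_k,\beta_{k'})_\xi\equiv0$ otherwise. If $k,k'\in H$, then $\beta_k$ and $\beta_{k'}$ are parallel near $0$, where $\beta_0\neq0$. Hence $H$ is a subgroup of $\bZ^d$.

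For almost every $\xi$ all $\beta_k(\xi)$ are non-zero, and they span $\bC^M$ because $G(\xi)$ is invertible. The cosets of $H$ thus correspond to mutually orthogonal lines which span $\bC^M$. So $H$ has index $M$, and its dual lattice
$$
\Gamma=\{x\in\bR^d:k\cdot x\in\bZ\text{ for all }k\in H\}
$$
contains $\bZ^d$ with index $M$. Moreover, for every $\xi$ the matrix $(\hat\psi_\alpha(\xi+2\pi k))_{\alpha\leq M,\,k\in H}$ has rank at most one.

Next we find the element. Let $\cR$ be the ring of finite sums $\sum_{\lambda\in\Gamma}\gamma_\lambda e^{-\ii\lambda\cdot\xi}$ with real $\gamma_\lambda$. It is a ring of Laurent polynomials, so it has unique factorisation. Define $\Phi_\alpha(x)\in\cR$ by
$$
\Phi_\alpha(x)=\sum_{\lambda\in\Gamma}\psi_\alpha(x+\lambda)e^{-\ii\lambda\cdot\xi}
=M\sum_{k\in H}\hat\psi_\alpha(\xi+2\pi k)e^{\ii(\xi+2\pi k)\cdot x},
$$
where for each $\xi$ the second equality holds locally in $L_2$. The rank condition, used for a countable dense set of $\xi$, shows that
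$$
\Phi_1(x')\Phi_\alpha(x)=\Phi_\alpha(x')\Phi_1(x)\quad\text{in $\cR$, for almost all }(x,x').
$$
Fix $x'$ such that this holds for almost all $x$ and $\Phi_1(x')\neq0$. Dividing the $\Phi_\alpha(x')$ by their greatest common divisor, we get $\theta_1,\dots,\theta_M\in\cR$ without a common factor such that $\theta_1\neq0$ and $\theta_1\Phi_\alpha(x)=\theta_\alpha\Phi_1(x)$. Then $\theta_1$ divides $\Phi_1(x)$. With $\Phi(x)=\Phi_1(x)/\theta_1\in\cR$ we have
\begin{equation}\label{divide}
\Phi_\alpha(x)=\theta_\alpha\Phi(x)\qquad\text{for all $\alpha$ and almost all $x$.}
\end{equation}
Let $\psi(x)$ be the constant term of $\Phi(x)$. Since $\Phi(x+\lambda)=e^{\ii\lambda\cdot\xi}\Phi(x)$, we have $\Phi(x)=\sum_{\lambda\in\Gamma}\psi(x+\lambda)e^{-\ii\lambda\cdot\xi}$.

For $x$ in a fixed ball, $\Phi_1(x)$ lies in a fixed finite-dimensional subspace of $\theta_1\cR$, and division by $\theta_1$ is linear on that subspace. This has two consequences. On the ball, $\psi$ is a finite linear combination of shifts of $\psi_1$, so $\psi$ is locally in $H^1$. Also, only finitely many frequencies occur in $\Phi(x)$ as $x$ runs through a cell of $\Gamma$, so $\psi$ has compact support.

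By \eqref{divide} each $\psi_\alpha$ is a finite linear combination of $\Gamma$-shifts of $\psi$. Let $\Psi'$ consist of the shifts of $\psi$ by $M$ representatives of $\Gamma/\bZ^d$, and let $G'$ be its mass symbol. Then $\hat\Psi=\hat\Psi'C$, where $C$ is an $M\times M$ matrix of $2\pi\bZ^d$-periodic trigonometric polynomials. Hence $G=C^*G'C$, so $C$ and $G'$ are invertible everywhere. It follows that the integer shifts of $\Psi'$ form a Riesz basis of $\mathcal V$.
\end{proof}

\section{Some examples}

\subsection{Linear elements and splines}
The linear, multilinear and triangular elements of \cite[Section 6]{GM} are even and have $r=2$. For $d\leq3$, Corollary \ref{cor mix} shows that $\frac43u^{h/2}-\frac13u^h$ has order four in $\ell_2(\bG_h)$ for non-degenerate equations with $m=4$. The theorem of \cite{GM} requires $m>8+d/2$ for this order. For possibly degenerate equations order four is reached with $m=8$. By Theorem \ref{thm sharp} neither $4$ nor $8$ can be lowered.

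The tensor product B-spline of degree $r-1$ has
$$
\hat\psi(\xi)=\prod_{i=1}^d\Big(\frac{\sin(\xi_i/2)}{\xi_i/2}\Big)^r .
$$
It satisfies Assumption \ref{as sf} with this $r$ and no larger one. It also satisfies Assumption \ref{as riesz}, since $\hat\psi$ has no zero in $[-\pi,\pi]^d$. For degenerate equations cubic splines therefore have the optimal order $3m/4$, against $m/2$ for linear elements.

\subsection{Lagrange elements of higher degree}
Let $\mathcal V$ consist of the continuous piecewise polynomials of a fixed degree, at least two, on a $\bZ^d$-periodic triangulation. A translation which preserves $\mathcal V$ preserves the set where its members may fail to be smooth. So it preserves the simplices and their vertices. The index of $\bZ^d$ in a lattice of such translations is thus at most the number of vertices per period, which is less than $M$. Hence Theorem \ref{thm barrier} applies.

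We compute $\ell$ for quadratic elements on the line, where $\psi_1=(1-|x|)^+$ and $\psi_2=(x(1-x))^+$. After the phase $e^{-\ii\xi/2}$ is removed from $\hat\psi_2$, we have
$$
G=\begin{pmatrix}\frac13(2+\cos\xi)&\frac16\cos\frac\xi2\\[3pt] \frac16\cos\frac\xi2&\frac1{30}\end{pmatrix},\qquad
S=\begin{pmatrix}2-2\cos\xi&0\\0&\frac13\end{pmatrix},
$$
$$
\hat\psi_1=\frac{2-2\cos\xi}{\xi^2},\qquad
\hat\psi_2=\frac16-\frac{\xi^2}{240}+\frac{\xi^4}{26880}+O(\xi^6).
$$
The vector $z=(1,3\xi^2\hat\psi_2)^\top$ satisfies $Az=\xi^2\beta$ and
$$
G(\beta-z)=\hat\Psi^*-Gz=\xi^4\big(\tfrac1{720},\tfrac1{50400}\big)^\top+O(\xi^6).
$$
If $\lambda_2$ is the larger eigenvalue of $A$, then $(1-\xi^2/\lambda_2)\beta^\perp=(1-\Pi)(\beta-z)$. The range of $1-\Pi(0)$ is spanned by $(1,-6)^\top$, and $\frac1{720}-\frac6{50400}\neq0$. So the leading term of $\beta^\perp$ is a non-zero multiple of $\xi^4(1,-6)^\top$, and Lemma \ref{lem fast} applies with $\ell=4$ and $\alpha=1$. Since $U^h_{1,T}(0)=u^h_T(0)$, for a suitable smooth $g$ in \eqref{heat} no mixture of these nodal values converges in mean square with order higher than five.

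\begin{thebibliography}{99}

\bibitem{ACHKM} A. Aldroubi, C. Cabrelli, C. Heil, K. Kornelson and U. Molter, \emph{Invariance of a shift-invariant space}, arXiv:0804.1597.

\bibitem{ACP} M. Anastasio, C. Cabrelli and V. Paternostro, \emph{Invariance of a shift-invariant space in several variables}, arXiv:0905.1933.

\bibitem{BDR} C. de Boor, R. A. DeVore and A. Ron, \emph{The structure of finitely generated shift-invariant spaces in $L_2(\bR^d)$}, J. Funct. Anal. 119 (1994), 37--78.

\bibitem{BTW} P. Brenner, V. Thom\'ee and L. B. Wahlbin, \emph{Besov Spaces and Applications to Difference Methods for Initial Value Problems}, Lecture Notes in Math. 434, Springer, 1975.

\bibitem{CRBH} J. A. Cottrell, A. Reali, Y. Bazilevs and T. J. R. Hughes, \emph{Isogeometric analysis of structural vibrations}, Comput. Methods Appl. Mech. Engrg. 195 (2006), 5257--5296.

\bibitem{GG} M. Gerencs\'er and I. Gy\"ongy, \emph{Finite difference schemes for stochastic partial differential equations in Sobolev spaces}, Appl. Math. Optim. 72 (2015); arXiv:1308.4614.

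\bibitem{GGK} M. Gerencs\'er, I. Gy\"ongy and N. V. Krylov, \emph{On the solvability of degenerate stochastic partial differential equations in Sobolev spaces}, Stoch. PDE Anal. Comput. 3 (2015); arXiv:1404.4401.

\bibitem{G} I. Gy\"ongy, \emph{On stochastic finite difference schemes}, Stoch. PDE Anal. Comput. 2 (2014); arXiv:1309.7610.

\bibitem{GK} I. Gy\"ongy and N. V. Krylov, \emph{Accelerated finite difference schemes for linear stochastic partial differential equations in the whole space}, SIAM J. Math. Anal. 42 (2010); arXiv:1006.1389.

\bibitem{GM} I. Gy\"ongy and A. Millet, \emph{Accelerated finite elements schemes for parabolic stochastic partial differential equations}, Stoch. PDE Anal. Comput. 8 (2020); arXiv:1812.02225.

\bibitem{H} E. J. Hall, \emph{Higher order spatial approximations for degenerate parabolic stochastic partial differential equations}, arXiv:1210.1198.

\bibitem{Ri} L. F. Richardson, \emph{The approximate arithmetical solution by finite differences of physical problems involving differential equations}, Philos. Trans. Roy. Soc. London Ser. A 210 (1911), 307--357.

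\bibitem{Ro} B. L. Rozovskii, \emph{Stochastic Evolution Systems}, Kluwer, 1990.

\bibitem{SF} G. Strang and G. Fix, \emph{A Fourier analysis of the finite element variational method}, in: Constructive Aspects of Functional Analysis, C.I.M.E., 1973, 793--840.

\bibitem{TW} V. Thom\'ee and B. Wendroff, \emph{Convergence estimates for Galerkin methods for variable coefficient initial value problems}, SIAM J. Numer. Anal. 11 (1974), 1059--1068.

\end{thebibliography}
\end{document}
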